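# Stable Recovery via Generalized Orthogonal Matching Pursuit: A Single-Iteration Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized orthogonal matching pursuit (gOMP) estimates a $K$-sparse signal $\mathbf x$ from $\mathbf y=\mathbf{\Phi x}+\mathbf v$ by selecting $S$ columns of $\mathbf\Phi$ at a time. Wang, Kwon, Li and Shim showed that the estimate is stable after $\max\{K,\lfloor 8K/S\rfloor\}$ iterations whenever the restricted isometry constant obeys $\delta_{\max\{9,S+1\}K}\le \frac18$. This paper gives a short proof of their theorem. Two extremal choices single out one iteration, and the standard descent inequality is applied to that iteration alone. The proof needs no induction, no dyadic decomposition of the signal and no iterated decay estimate. It also gives a stronger result: under $\delta_{\max\{7,S+1\}K}\le\frac18$, the error after $\max\{K,\lfloor 6K/S\rfloor\}$ iterations is at most $20\|\mathbf v\|_2$.

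## I. Introduction

Orthogonal matching pursuit (OMP) [1] estimates a $K$-sparse vector $\mathbf x\in\mathbb R^n$ from the measurements

$$\mathbf y=\mathbf{\Phi x}+\mathbf v,$$

where $\mathbf\Phi\in\mathbb R^{m\times n}$ is known and $\mathbf v$ is noise. It alternates between selecting the column best correlated with the residual and refitting $\mathbf y$ by least squares. Generalized OMP (gOMP) [2], [3] selects $S$ columns in each iteration, as shown in Table I. Throughout, ties are broken arbitrarily and the algorithm runs for the stated number of iterations.

**Table I. The gOMP algorithm**

| Step | Operation |
|---|---|
| Start | $T^0=\emptyset$, $\hat{\mathbf x}^0=\mathbf 0$, $\mathbf r^0=\mathbf y$. Repeat the next four steps for $k=1,2,\dots$ |
| Identification | $\Lambda^k$ indexes the $S$ entries of $\mathbf\Phi'\mathbf r^{k-1}$ of largest magnitude. |
| Augmentation | $T^k=T^{k-1}\cup\Lambda^k$. |
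| Estimation | $\hat{\mathbf x}^k$ minimizes $\lVert\mathbf y-\mathbf{\Phi u}\rVert_2$ over $\mathbf u$ supported in $T^k$. |
| Residual update | $\mathbf r^k=\mathbf y-\mathbf\Phi\hat{\mathbf x}^k$. |
| Output | $\hat T$ indexes the $K$ entries of the last iterate of largest magnitude, and $\hat{\mathbf x}$ is the least squares fit supported in $\hat T$. |

Guarantees for these algorithms are usually phrased through the restricted isometry property (RIP) [4]. The constant $\delta_s$ is the least $\delta\ge0$ for which

$$(1-\delta)\|\mathbf u\|_2^2\le\|\mathbf{\Phi u}\|_2^2\le(1+\delta)\|\mathbf u\|_2^2$$

holds whenever $\mathbf u$ has at most $s$ nonzero entries.

The early results for gOMP required a constant of order $\sqrt{S/K}$ [2], [3]. For OMP, Zhang [5] proved that an absolute constant suffices if $O(K)$ iterations are allowed. His argument was refined in [6], [7] and adapted to multiple selections by Xu [8], who considered noise-free data. Wang, Kwon, Li and Shim [9] treated noisy data. Their main theorem states that, under

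$$\delta_{\max\{9,S+1\}K}\le\tfrac18, \tag{1}$$

gOMP achieves $\|\hat{\mathbf x}-\mathbf x\|_2\le C\|\mathbf v\|_2$ after $\max\{K,\lfloor 8K/S\rfloor\}$ iterations.

The proofs in [5]–[9] follow one plan. They sort the missing coefficients into dyadic groups, chain exponential decay estimates across the groups, and induct on the number of missing indices. The simplest earlier proof that we know is due to Cohen, Dahmen and DeVore [10]. It treats $S=1$ with a much larger iteration count (see Remark 2).

The aim of this paper is a direct proof of the theorem of [9] for every $S$. The proof has two advantages.

i) It estimates the decrease of the residual at a single iteration. Apart from two elementary least squares inequalities, it consists of choosing one minimum and one maximum.

ii) It reduces the factor $8$ in the iteration count to $6$ and the factor $9$ in (1) to $7$, and it gives smaller error constants.

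The notation follows [9]. We write $T=\operatorname{supp}(\mathbf x)$, and $\Gamma^k=T\setminus T^k$ for the support indices still missing after $k$ iterations. The vector $\mathbf u_A$ agrees with $\mathbf u$ on $A$ and vanishes elsewhere. A prime denotes transposition, and $R_k=\|\mathbf r^k\|_2^2$. By the estimation step, $R_k$ is nonincreasing and $\mathbf r^k$ is orthogonal to the columns indexed by $T^k$.

Section II states the results, Section III proves the residual bound, and Section IV concludes. The appendices prove all auxiliary statements.

## II. Sparse Recovery with gOMP

### A. Main Results

We begin with a residual bound that may be started at any iteration.

**Theorem 1.** *Let $k\ge0$ and $\gamma=|\Gamma^k|$. If $\delta_{Sk+\max\{7,S+1\}\gamma}\le\frac18$, then*

$$\big\|\mathbf r^{\,k+\max\{\gamma,\lfloor 6\gamma/S\rfloor\}}\big\|_2\le6\|\mathbf v\|_2 .$$

The proof is in Section III. For $k=0$ we have $\gamma\le K$, so the monotonicity of $\delta_s$ and of $R_k$ gives the next statement.

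**Theorem 2.** *If $\mathbf x$ is $K$-sparse and $\delta_{\max\{7,S+1\}K}\le\frac18$, then $\|\mathbf r^l\|_2\le6\|\mathbf v\|_2$ for every $l\ge\max\{K,\lfloor 6K/S\rfloor\}$.*

A small residual in turn implies a small recovery error.

**Theorem 3 (Stable recovery).** *Let $\mathbf x$ be $K$-sparse, let $c\ge6$ be an integer, and assume $\delta_{\max\{c+1,S+1\}K}\le\frac18$. After $l=\max\{K,\lfloor cK/S\rfloor\}$ iterations, gOMP satisfies*

$$\|\hat{\mathbf x}^l-\mathbf x\|_2\le8\|\mathbf v\|_2\qquad\text{and}\qquad\|\hat{\mathbf x}-\mathbf x\|_2\le20\|\mathbf v\|_2 .$$

*In particular, recovery is exact when $\mathbf v=\mathbf 0$.*

**Corollary 4 (Non-sparse signals).** *Let $\mathbf x\in\mathbb R^n$ have best $K$-term approximation $\mathbf x_K$, let $c\ge6$ be an integer, and assume $\delta_{2\max\{c+1,S+1\}K}\le\frac18$. With sparsity level $2K$ and $\max\{2K,\lfloor 2cK/S\rfloor\}$ iterations, gOMP satisfies*

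$$\|\hat{\mathbf x}-\mathbf x\|_2\le23\left(\frac{\|\mathbf x-\mathbf x_K\|_1}{\sqrt K}+\|\mathbf v\|_2\right).$$

Both statements are proved in Appendix A.

**Remark 1 (Comparison with [9]).** The case $c=8$ of Theorem 3 is the main theorem of [9], numbered Theorem 3 there. The case $c=6$ needs no more iterations and no higher RIP order, and it improves both for $S\le6$. Our constants $6$, $8$ and $20$ hold on the whole range $\delta\le\frac18$. The corresponding values reported in [9] are $49$, $52$ and $110$ for $\delta\le0.05$.

**Remark 2 (Comparison with [10]).** Cohen, Dahmen and DeVore already replace Zhang's induction by an extremal choice. They take the largest $k$ for which the residual after $Ak$ steps is within a factor $2$ of the best $k$-term error. They then iterate the descent inequality to obtain exponential decay, count the missing indices through a lower bound on the smallest coefficients, and treat a one-index case by a separate argument. This gives $A=104$ for OMP at $\delta=\frac16$. The proof below starts from the same descent inequality and needs none of these three steps.

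**Remark 3 (Sources of the ingredients).** Proposition 6 is Zhang's descent inequality [5], essentially in the form given for multiple selections in [8], [9]. Restarting a sequence at its last minimum is the device familiar from the cycle lemma [11]. Proposition 7 uses the standard near-orthogonality of disjointly supported vectors [12]. The deductions in Appendix A are routine; see [9], [13]. To our knowledge, the new steps are to compare the residual with a later iterate of the algorithm and to locate the decisive iteration by maximizing $tR_{p+t}$.

### B. On the Order of the RIP

The intermediate residual bounds of [9], Theorems 1 and 2 there, are stated with the RIP orders $\max\{Sk+7\gamma,\,Sk+S+\gamma\}$ and $7K$. For $S\le6$, our Theorems 1 and 2 imply them as stated. For $S\ge7$, our orders have the factor $S+1$ in place of $7$, as in (1). Some change is necessary, because those two intermediate statements are false for large $S$.

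**Proposition 5.** *For $S=K\ge450$, there are a matrix $\mathbf\Phi$ with $\delta_{7K}\le\frac18$ and a $K$-sparse $\mathbf x$ such that gOMP, applied to $\mathbf y=\mathbf{\Phi x}$, has a nonzero residual after $\max\{K,\lfloor 8K/S\rfloor\}=K$ iterations.*

*Proof.* See Appendix D. ∎

The example does not affect the main theorem of [9], which assumes (1), and it is not used in our other proofs. We do not determine the least $S$ at which the order $7K$ fails.

## III. Proof of Theorem 1

### A. Preliminaries

Put

$$\rho=\min\{1,S/6\},\qquad N=k+\lfloor\gamma/\rho\rfloor=k+\max\{\gamma,\lfloor6\gamma/S\rfloor\}.$$

The set $U=T\cup T^N$ has at most $Sk+\gamma+S(N-k)\le Sk+\max\{7,S+1\}\gamma$ elements. Hence

$$\tfrac78\|\mathbf u\|_2^2\le\|\mathbf{\Phi u}\|_2^2\le\tfrac98\|\mathbf u\|_2^2\qquad\text{whenever }\operatorname{supp}(\mathbf u)\subseteq U. \tag{2}$$

We need two consequences of (2). The first says that one iteration gains a share of the improvement offered by any competitor with few new indices.

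**Proposition 6.** *Let $l<N$ and let $q\ge1$ be real. If $\mathbf z$ is supported in $T$ and has at most $qS$ nonzero entries outside $T^l$, then*

$$R_l-\|\mathbf y-\mathbf{\Phi z}\|_2^2\le\tfrac97\,q\,(R_l-R_{l+1}).$$

*Proof.* See Appendix B. ∎

The second says that, above the noise level, deleting the incorrect indices from an iterate costs little.

**Proposition 7.** *If $l\le N$ and $\|\mathbf r^l\|_2\ge6\|\mathbf v\|_2$, then the vector $\mathbf z^l=(\hat{\mathbf x}^l)_T$, which is supported in $T\cap T^l$, satisfies*

$$\|\mathbf y-\mathbf\Phi\mathbf z^l\|_2^2\le\tfrac98R_l .$$

*Proof.* See Appendix C. ∎

### B. Outline of Proof

Suppose, for a contradiction, that $\|\mathbf r^N\|_2>6\|\mathbf v\|_2$. Then $\|\mathbf r^l\|_2>6\|\mathbf v\|_2$ for all $l\le N$, so Proposition 7 applies to each such $l$. Also $\Gamma^l\ne\emptyset$ for $l\le N$, since $T\subseteq T^l$ would give $\|\mathbf r^l\|_2\le\|\mathbf v\|_2$.

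*First choice: a time after which correct indices arrive slowly.* Set $g_l=|\Gamma^l|$ for $l\le N$ and $g_l=0$ for $l>N$. Let $p$ be the largest minimizer of $g_l+\rho l$ over the integers $l\ge k$. Every $l>N$ has $\rho l>g_k+\rho k$, so $p\le N$. By the choice of $p$,

$$g_p-g_{p+j}<\rho j\qquad\text{for all }j\ge1. \tag{3}$$

Since $\rho\le1$, the case $j=1$ gives $g_{p+1}=g_p>0$. Thus $p<N$ and $\Gamma^{p+1}=\Gamma^p$.

*Second choice: the iteration to be examined.* Let $t$ maximize $tR_{p+t}$ over $1\le t\le N-p$, and write

$$b=R_{p+t}>0,\qquad d=R_{p+t-1}-R_{p+t}\ge0 .$$

Comparing $t$ with $t-1$ will show that the decrease $d$ is small:

$$\max\{1,t-1\}\,d\le b. \tag{4}$$

Comparing $t$ with $2t$ will show that it is large:

$$\max\{1,t-1\}\,d\ge\tfrac{49}{48}\,b. \tag{5}$$

These two inequalities contradict each other, so it remains only to prove them.

### C. Proof of (4)

If $t\ge2$, maximality gives $(t-1)(b+d)\le tb$, which is (4). If $t=1$, we use $\Gamma^{p+1}=\Gamma^p$. It shows that $\mathbf z^{p+1}$ is supported in $T^p$, so Proposition 7 gives

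$$b+d=R_p\le\|\mathbf y-\mathbf\Phi\mathbf z^{p+1}\|_2^2\le\tfrac98b .$$

### D. Proof of (5)

If $p+2t\le N$, take $\mathbf z=\mathbf z^{p+2t}$. Maximality gives $R_{p+2t}\le b/2$, and so Proposition 7 yields

$$\|\mathbf y-\mathbf{\Phi z}\|_2^2\le\tfrac9{16}b. \tag{6}$$

If $p+2t>N$, take $\mathbf z=\mathbf x$. Then (6) holds because $\|\mathbf v\|_2^2<b/36$.

In either case, $\mathbf z$ has at most $g_p-g_{p+2t}$ nonzero entries outside $T^p$. By (3), this number is less than $2\rho t\le St/3$. We may therefore apply Proposition 6 with $l=p+t-1$ and $q=\max\{1,t/3\}$, which gives

$$b+d-\tfrac9{16}b\le\tfrac97\max\{1,t/3\}\,d .$$

Subtracting $d$, we obtain

$$\tfrac7{16}b\le\max\left\{\tfrac27,\ \tfrac{3t}7-1\right\}d\le\tfrac37\max\{1,t-1\}\,d .$$

This is (5), and Theorem 1 is proved. ∎

## IV. Conclusion

The stability of gOMP under a constant RIP bound can be established by examining one iteration. If the algorithm failed, there would be a time $p$ after which correct indices arrive slowly. At the maximum of $tR_{p+t}$, the residual energy decreases slowly, although a small number of additional correct indices would nearly halve it. The greedy selection rule excludes this. The argument proves the main theorem of [9] for all $S$, with improved constants.

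## Appendix A. Proofs of Theorem 3 and Corollary 4

We have $|T\cup T^l|\le K+Sl\le\max\{c+1,S+1\}K$. The RIP and Theorem 2 give

$$\|\hat{\mathbf x}^l-\mathbf x\|_2\le\sqrt{8/7}\,\big(\|\mathbf r^l\|_2+\|\mathbf v\|_2\big)\le\sqrt{56}\,\|\mathbf v\|_2\le8\|\mathbf v\|_2 .$$

The vector $\mathbf u=(\hat{\mathbf x}^l)_{\hat T}$ is a best $K$-term approximation of $\hat{\mathbf x}^l$, so $\|\mathbf u-\mathbf x\|_2\le2\|\hat{\mathbf x}^l-\mathbf x\|_2$. Both $\mathbf u-\mathbf x$ and $\hat{\mathbf x}-\mathbf x$ are $2K$-sparse. Since $\hat{\mathbf x}$ is the least squares fit on $\hat T$,

$$\|\mathbf y-\mathbf\Phi\hat{\mathbf x}\|_2\le\|\mathbf y-\mathbf{\Phi u}\|_2\le\big(2\sqrt{56}\sqrt{9/8}+1\big)\|\mathbf v\|_2\le17\|\mathbf v\|_2 .$$

Hence $\|\hat{\mathbf x}-\mathbf x\|_2\le18\sqrt{8/7}\,\|\mathbf v\|_2\le20\|\mathbf v\|_2$, which proves Theorem 3.

For Corollary 4, split the indices into consecutive blocks $B_0,B_1,\dots$ of size $K$ in order of decreasing $|x_i|$; the last block may be shorter. Put $E=\|\mathbf x-\mathbf x_K\|_1/\sqrt K$. From $\|\mathbf x_{B_j}\|_2\le\|\mathbf x_{B_{j-1}}\|_1/\sqrt K$ we get $\sum_{j\ge2}\|\mathbf x_{B_j}\|_2\le E$. Thus $\mathbf w=\sum_{j\ge2}\mathbf x_{B_j}$ satisfies $\|\mathbf w\|_2\le E$ and $\|\mathbf{\Phi w}\|_2\le\sqrt{9/8}\,E$. Apply Theorem 3 to the $2K$-sparse signal $\mathbf x-\mathbf w$ with noise $\mathbf{\Phi w}+\mathbf v$, and note that $20\sqrt{9/8}+1<23$. ∎

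## Appendix B. Proof of Proposition 6

Let $\mathbf a=\mathbf\Phi'\mathbf r^l$ and $\mathbf u=\mathbf a_{\Lambda^{l+1}}$. The vector $\hat{\mathbf x}^l+\frac89\mathbf u$ is supported in $T^{l+1}$, and $\langle\mathbf r^l,\mathbf{\Phi u}\rangle=\|\mathbf u\|_2^2$. By (2),

$$R_{l+1}\le\big\|\mathbf r^l-\tfrac89\mathbf{\Phi u}\big\|_2^2\le R_l-\tfrac89\|\mathbf u\|_2^2. \tag{7}$$

Next let $A=\operatorname{supp}(\mathbf z)\setminus T^l$ and $\mathbf h=\mathbf z-\hat{\mathbf x}^l$. Then $\mathbf h$ is supported in $A\cup T^l\subseteq U$, and $\mathbf a$ vanishes on $T^l$. Since $\mathbf y-\mathbf{\Phi z}=\mathbf r^l-\mathbf{\Phi h}$,

$$
\begin{aligned}
R_l-\|\mathbf y-\mathbf{\Phi z}\|_2^2&=2\langle\mathbf a_A,\mathbf h\rangle-\|\mathbf{\Phi h}\|_2^2\\
&\le2\|\mathbf a_A\|_2\|\mathbf h\|_2-\tfrac78\|\mathbf h\|_2^2\le\tfrac87\|\mathbf a_A\|_2^2 .
\end{aligned}\tag{8}
$$

Finally, $\|\mathbf a_A\|_2^2\le q\|\mathbf u\|_2^2$. For $|A|\le S$ this is immediate from the selection rule. For $S<|A|\le qS$, it holds because the average of $a_i^2$ over $A$ is at most its average over $\Lambda^{l+1}$. Combining this bound with (7) and (8) proves the proposition. ∎

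## Appendix C. Proof of Proposition 7

Let $\mathbf e=\mathbf x-\mathbf z^l$ and $\mathbf w=\hat{\mathbf x}^l-\mathbf z^l$. These vectors have disjoint supports in $U$. By (2), the principal submatrix of $\mathbf\Phi'\mathbf\Phi-\mathbf I$ on $U$ has norm at most $\frac18$, so

$$|\langle\mathbf{\Phi e},\mathbf{\Phi w}\rangle|\le\tfrac18\|\mathbf e\|_2\|\mathbf w\|_2\le\tfrac17\|\mathbf{\Phi e}\|_2\|\mathbf{\Phi w}\|_2 .$$

The vector $\mathbf s=\mathbf y-\mathbf\Phi\mathbf z^l$ equals both $\mathbf{\Phi e}+\mathbf v$ and the orthogonal sum $\mathbf r^l+\mathbf{\Phi w}$. Hence $\|\mathbf v\|_2\le\frac16\|\mathbf r^l\|_2\le\frac16\|\mathbf s\|_2$ and $\|\mathbf{\Phi e}\|_2\le\frac76\|\mathbf s\|_2$. It follows that

$$\|\mathbf{\Phi w}\|_2^2=\langle\mathbf{\Phi e}+\mathbf v,\mathbf{\Phi w}\rangle\le\left(\tfrac17\cdot\tfrac76+\tfrac16\right)\|\mathbf s\|_2\|\mathbf{\Phi w}\|_2 .$$

Thus $\|\mathbf{\Phi w}\|_2\le\frac13\|\mathbf s\|_2$, and $R_l=\|\mathbf s\|_2^2-\|\mathbf{\Phi w}\|_2^2\ge\frac89\|\mathbf s\|_2^2$. ∎

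## Appendix D. Proof of Proposition 5

Take an orthonormal basis of $\mathbb R^{K^2+1}$ consisting of vectors $\mathbf e_i,\mathbf h_i$ for $1\le i\le K$ and $\mathbf f_{ij}$ for $1\le i,j<K$. Let $\mathbf\Phi$ have the columns

$$
\begin{aligned}
\boldsymbol\phi_i&=\mathbf e_i\quad(i<K), &\qquad \boldsymbol\phi_K&=\frac1{K-1}\sum_{i,j<K}\mathbf f_{ij}+\eta\,\mathbf e_K,\\
\boldsymbol\psi_{ij}&=\mathbf f_{ij}+\eta\,\mathbf e_i\quad(i,j<K), & \boldsymbol\chi_j&=\mathbf h_j+2\eta\,\mathbf e_K\quad(j\le K).
\end{aligned}
$$

At $\eta=0$, all columns are unit vectors, and the only nonzero inner products between distinct columns are $\langle\boldsymbol\phi_K,\boldsymbol\psi_{ij}\rangle=1/(K-1)$. In that case $\delta_{7K}\le\sqrt{7K}/(K-1)<\frac18$, because $K\ge450$. By continuity, we can fix $\eta>0$ with $\delta_{7K}\le\frac18$.

Let $\mathbf y=\sum_{i=1}^K\theta^i\boldsymbol\phi_i$ with $\theta>0$ small. We claim that each iteration $i<K$ selects $\boldsymbol\phi_i,\boldsymbol\psi_{i1},\dots,\boldsymbol\psi_{i,K-1}$. If the earlier iterations have done so, their columns span the same space as the vectors $\mathbf e_a,\mathbf f_{aj}$ with $a<i$. Then $\theta^{-i}\mathbf r^{i-1}\to\mathbf e_i$ as $\theta\to0$. The $K$ listed columns are exactly those not orthogonal to $\mathbf e_i$, so the claim holds for all sufficiently small $\theta$.

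Consequently $\mathbf r^{K-1}=\theta^K\eta\,\mathbf e_K$. Its correlation is $2\theta^K\eta^2$ with each $\boldsymbol\chi_j$, is $\theta^K\eta^2$ with $\boldsymbol\phi_K$, and is zero with every other column. Iteration $K$ therefore selects $\boldsymbol\chi_1,\dots,\boldsymbol\chi_K$. The vector $\mathbf e_K-2\eta\sum_j\mathbf h_j$ is orthogonal to every selected column, but its inner product with $\mathbf y$ is $\theta^K\eta\ne0$. Hence $\mathbf r^K\ne\mathbf 0$. ∎
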